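\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Herm}{\mathfrak H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\UU}{\mathrm U(n)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\title{A short proof that the Braden--Hone hierarchy\\ is bi-Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feh\'er proved that the Braden--Hone hierarchy has an exact bi-Hamiltonian
structure. The known proofs obtain its quadratic bracket from a dynamical
Poisson groupoid or from a Heisenberg double. We give a complete proof, about
two pages long, that uses only linear algebra and calculus. We rewrite the
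quadratic bracket as a two-term expression on pairs of Hermitian matrices. Its
Jacobi identity then reduces to the fact that a matrix and its adjoint have
traces with the same real part. The linear bracket, compatibility and exactness
all follow by a translation.
\end{abstract}

\section{The theorem}

Let $\Herm$ be the space of Hermitian $n\times n$ matrices. For complex
$n\times n$ matrices put $\ip YZ=\re\tr(YZ)$. The phase space is
\[
M=\{(q,L):\ q=\diag(q_1,\dots,q_n)\text{ real},\ q_1>\dots>q_n,\ L\in\Herm\}.
\]
Let $\cF$ be the algebra of smooth real functions on $M$ that are invariant
under conjugation of $L$ by diagonal unitary matrices. Define an operator
$R=R(q)$ on matrices by
\[
(RZ)_{jk}=c_{jk}Z_{jk},\qquad
c_{jk}=\coth(q_j-q_k)\ \ (j\ne k),\qquad c_{jj}=0 .
\]
The Braden--Hone hierarchy \cite{BH,Li} consists of the vector fields
\[
V_m[q_j]=(L^m)_{jj},\qquad V_m[L]=[R(L^m),L]\qquad(m\ge1),
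\]
acting on $\cF$. Put $H_m=\frac1m\tr L^m$. Let $\cD$ be the vector field with
$\cD[q]=0$ and $\cD[L]=I$, the identity matrix.

For $F,H\in\cF$ write $F_q=\diag(\partial F/\partial q_j)$, and likewise $H_q$.
Let $A=F_L$ and $B=H_L$ be the $\Herm$-valued gradients in $L$ with respect to
$\ip\cdot\cdot$. Define
\begin{align}
\{F,H\}_2&=\ip{F_q}{LB}-\ip{H_q}{LA}-2\ip{R(LA)}{LB},\label{b2}\\
\{F,H\}_1&=\ip{F_q}{B}-\ip{H_q}{A}+\ip{L}{[RA,B]+[A,RB]}.\label{b1}
\end{align}

\begin{theorem}[Feh\'er \cite{F1}]\leavevmode
\begin{enumerate}
\item[(a)] For all real $\lambda,\mu$, the bracket
$\lambda\{\,,\}_2+\mu\{\,,\}_1$ is a Poisson bracket on $\cF$.
\item[(b)] For all $F,H\in\cF$,
\begin{align*}
\cD[\{F,H\}_2]-\{\cD[F],H\}_2-\{F,\cD[H]\}_2&=\{F,H\}_1,\\
\cD[\{F,H\}_1]-\{\cD[F],H\}_1-\{F,\cD[H]\}_1&=0 .
\end{align*}
\item[(c)] For all $F\in\cF$ and $\ell,m\ge1$,
\[
V_m[F]=\{F,H_m\}_2=\{F,H_{m+1}\}_1,\qquad
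\{H_\ell,H_m\}_2=\{H_\ell,H_m\}_1=0 .
\]
\end{enumerate}
\end{theorem}

This is the main result of \cite{F1} (Theorem~2 there), together with
Theorem~1 of \cite{F1}, on which it rests. We prove both. In particular, we do
not assume that either bracket is Poisson.

\section{Earlier proofs and what is new}

The difficulty lies in the Jacobi identities in (a). We know of three earlier
derivations.

\begin{itemize}
\item The original proof \cite{F1} obtains $\{\,,\}_2$ by a torus reduction of
a bracket that Li \cite{Li} constructed from a dynamical Poisson groupoid and a
Poisson involution. It obtains $\{\,,\}_1$ separately, from the reduction of
geodesic motion studied by Feh\'er and Pusztai \cite{FP}. That step also needs
an $r$-matrix calculation, which is omitted as tedious \cite[Lemma~6]{F1}.

\item In \cite{F2}, Feh\'er obtains holomorphic versions of both brackets by
Poisson reduction of $T^*\mathrm{GL}(n,\mathbb C)$, and then passes to a real
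slice.

\item In \cite{F3}, he reduces the real cotangent bundle
$T^*\mathrm{GL}(n,\mathbb C)$ by $\UU\times\UU$, and then restricts to a joint
Poisson subspace. He notes there that this is simpler than the original proof.
\end{itemize}

The last two are the simplest proofs known to us. Each starts from a five-term
bracket containing the standard constant $r$-matrix, and takes its Jacobi
identity from Semenov-Tian-Shansky's Heisenberg double \cite{STS} through a
change of variables. (Both papers remark that a direct check is also possible.)
One must then prove that invariant functions close under this bracket, compute
the two reduced brackets, and pass to Hermitian $L$.

What is new here is the proof, which rests on the formula
\begin{equation}\label{key}
\{F,H\}_2=2\re\tr\bigl(Xf_X\,Lh_L-Xh_X\,Lf_L\bigr)\Big|_{X=e^{2q}} .
\end{equation}
Here $f$ and $h$ are the $\UU$-invariant functions of two Hermitian matrices
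$(X,L)$ that extend $F$ and $H$. We have not found \eqref{key} in the
literature. In this form, closure on invariant functions is evident and the
Jacobi identity can be proved directly in half a page. No second Jacobi identity
has to be checked. We use no Yang--Baxter equation, no Poisson--Lie theory, no
moment map and no previously known Poisson structure.

Several ingredients have precedents. Identity \eqref{jac} below is an instance
of the fusion identity of Alekseev, Kosmann-Schwarzbach and Meinrenken
\cite[Sections~3 and~5]{AKM}. The role of $\UU$ is that of a reducing subgroup
in the sense of Li-Bland and \v Severa \cite[Section~3]{LS}. Encoding the
positions as eigenvalues of a positive matrix goes back to Olshanetsky and
Perelomov \cite{OP}. Invariance is used to eliminate off-diagonal derivatives
as in \cite[Section~3]{F2}, where it is also observed that the constant
$r$-matrix drops out on invariant functions. The last step is the classical
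argument shift, applied along Feh\'er's vector field $\cD$. These citations are
for credit only, and the proof uses no result from them.

\section{The proof}

We first record some linear algebra. The form $\ip\cdot\cdot$ is symmetric, and
$\Herm$ is the orthogonal complement of the anti-Hermitian matrices. The
trilinear form
\[
\phi(Z_1,Z_2,Z_3)=\ip{Z_1}{[Z_2,Z_3]}
\]
is invariant under cyclic permutations. The operator $R$ is skew with respect
to $\ip\cdot\cdot$ and maps Hermitian matrices to anti-Hermitian ones, because
$c_{jk}=-c_{kj}$ is real. For arbitrary Hermitian $S,L,A,B,C$ and
anti-Hermitian $K$ we have
\begin{align}
\ip{RA}{B}&=0,\label{e1}\\
2\ip K{LA}&=\phi(K,L,A),\label{e2}\\
\phi(SA,SB,SC)&=0.\label{e3}
\end{align}
Indeed, \eqref{e1} holds because $RA$ is anti-Hermitian, and \eqref{e2} holds
because the anti-Hermitian part of $2LA$ is $[L,A]$. For \eqref{e3}, note that
the adjoint of $SASBSC$ is $CSBSAS$, which has the same trace as $SASCSB$.

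\subsection*{Step 1. A Poisson bracket on pairs of Hermitian matrices}

Let $\Omega\subset\Herm\times\Herm$ be an open set that is stable under
simultaneous conjugation by $\UU$. For a smooth real function $f(X,L)$ on
$\Omega$, with Hermitian gradients $f_X$ and $f_L$, put
\[
a_f=2Xf_X,\qquad b_f=2Lf_L .
\]

\begin{lemma}\label{l1}
The formula $\{f,g\}=\ip{a_f}{b_g}-\ip{b_f}{a_g}$ defines a Poisson bracket on
$C^\infty(\Omega)^{\UU}$.
\end{lemma}

\begin{proof}
Antisymmetry and the Leibniz rule are clear. Gradients of invariant functions
are equivariant, so the bracket of two invariant functions is invariant. It
remains to prove the Jacobi identity.

For constant complex matrices $Y,Z$, let $W_{Y,Z}$ be the linear vector field
\[
\dot X=YX+XY^\dagger,\qquad \dot L=ZL+LZ^\dagger .
\]
Then
\begin{equation}\label{W}
W_{Y,Z}f=\ip{a_f}{Y}+\ip{b_f}{Z},\qquad
[W_{Y',Z'},W_{Y,Z}]=W_{[Y,Y'],[Z,Z']} .
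\end{equation}
The first formula is the chain rule. The second follows by applying both sides
to the coordinate matrices $X$ and $L$. An invariant $f$ satisfies $W_{K,K}f=0$
for every anti-Hermitian $K$, so
\begin{equation}\label{inv}
a_f+b_f\in\Herm .
\end{equation}

Fix a point $p\in\Omega$. For each $g$, let $\xi_g=W_{b_g(p),\,-a_g(p)}$. At
the point $p$ we have $\{k,g\}=\xi_gk$ for every function $k$. By the product
rule, we also have $d\{f,g\}=d(\xi_gf-\xi_fg)$ at $p$. Hence, at $p$,
\[
\{\{f,g\},h\}=\xi_h\xi_gf-\xi_h\xi_fg .
\]
Summing over the cyclic permutations of $f,g,h$ and using \eqref{W}, we get at
$p$
\begin{align}
\sum_{\rm cyc}\{\{f,g\},h\}
&=\sum_{\rm cyc}[\xi_h,\xi_g]f
=\sum_{\rm cyc}\bigl(\phi(a_f,b_g,b_h)+\phi(b_f,a_g,a_h)\bigr)\notag\\
&=\phi(a_f+b_f,\,a_g+b_g,\,a_h+b_h)-\phi(a_f,a_g,a_h)-\phi(b_f,b_g,b_h).
\label{jac}
\end{align}
The last equality holds because, by cyclicity of $\phi$, the six summands are
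exactly the six mixed terms in the expansion of
$\phi(a_f+b_f,a_g+b_g,a_h+b_h)$.

For invariant $f,g,h$, all three terms in \eqref{jac} vanish by \eqref{e3}. For
the first take $S=I$ and use \eqref{inv}. For the second take $S=X$, and for the
third take $S=L$.
\end{proof}

\subsection*{Step 2. Diagonalizing $X$}

Now let $\Omega$ consist of the pairs $(X,L)$ in which $X$ has distinct positive
eigenvalues $x_1>\dots>x_n$.

\begin{lemma}\label{l2}
The map $f\mapsto F$, where $F(q,L)=f(e^{2q},L)$, is an algebra isomorphism from
$C^\infty(\Omega)^{\UU}$ onto $\cF$, and it carries $\frac12\{\,,\}$ to
$\{\,,\}_2$. Thus \eqref{key} holds, and $\{\,,\}_2$ is a Poisson bracket
on~$\cF$.
\end{lemma}

\begin{proof}
Write $X=ue^{2q}u^\dagger$ with $u$ unitary and $x_j=e^{2q_j}$. The matrix $u$
is unique up to a diagonal unitary factor on the right, so the inverse map is
given by $f(X,L)=F(q,u^\dagger Lu)$. This $f$ is smooth: by the implicit
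function theorem, simple eigenvalues depend smoothly on $X$, and unit
eigenvectors for them can locally be chosen smoothly.

We compute $a_f=2Xf_X$ at $X=e^{2q}$, where $f_L=A$. By the chain rule, the
diagonal part of $a_f$ is $F_q$. For $j\neq k$ we have
$c_{jk}=(x_j+x_k)/(x_j-x_k)$, that is, $2x_j=(1+c_{jk})(x_j-x_k)$. So the
off-diagonal part of $a_f$ is $(1+R)[X,f_X]$. Condition \eqref{inv} says that
$[X,f_X]=-[L,A]$. Therefore
\[
a_f=F_q-(1+R)[L,A].
\]
Pairing this with $\frac12b_h=LB$ gives
\[
\tfrac12\ip{a_f}{b_h}
=\ip{F_q}{LB}-\ip{R(LA)}{LB}+\ip{R(AL)}{LB}-\ip{[L,A]}{LB}.
\]
The last two terms are symmetric in $A$ and $B$. Indeed, by the definition of
$R$ and by \eqref{e2},
\[
\ip{R(AL)}{LB}=\sum_{j,k}c_{jk}\re\bigl((AL)_{jk}\overline{(BL)_{jk}}\bigr),
\qquad
\ip{[L,A]}{LB}=\tfrac12\ip{[L,A]}{[L,B]}.
\]
They therefore cancel in $\frac12\{f,h\}=\frac12\ip{a_f}{b_h}-\frac12\ip{a_h}{b_f}$.
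Since $R$ is skew, what remains is \eqref{b2}.
\end{proof}

\subsection*{Step 3. Translating $L$}

By \eqref{e2} with $K=RA$ and $K=RB$, the cyclicity of $\phi$ and the skewness
of $R$, formula \eqref{b1} can be written as
\begin{equation}\label{b1new}
\{F,H\}_1=\ip{F_q}{B}-\ip{H_q}{A}-2\ip{RA}{LB}-2\ip{R(LA)}{B}.
\end{equation}
Let $(\tau_tF)(q,L)=F(q,L+tI)$. Each $\tau_t$ is an automorphism of the algebra
$\cF$, and it commutes with taking gradients. So
$\tau_t\{\tau_{-t}F,\tau_{-t}H\}_i$ is obtained from \eqref{b2} or
\eqref{b1new} by replacing each explicit $L$ with $L+tI$, while keeping
$F_q,H_q,A,B$ unchanged. Since $\ip{RA}B=0$ by \eqref{e1}, this gives
\begin{align}
\tau_t\{\tau_{-t}F,\tau_{-t}H\}_2&=\{F,H\}_2+t\{F,H\}_1,\label{s2}\\
\tau_t\{\tau_{-t}F,\tau_{-t}H\}_1&=\{F,H\}_1.\label{s1}
\end{align}

\begin{proof}[Proof of the theorem]
(a) The left side of \eqref{s2} is the Poisson bracket $\{\,,\}_2$ transported
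by an automorphism, so it is a Poisson bracket on $\cF$ for every $t$. Hence
$\{\,,\}_1$ is an antisymmetric biderivation with values in $\cF$, and
$\lambda\{\,,\}_2+\mu\{\,,\}_1$ is Poisson whenever $\lambda\ne0$. Letting
$\lambda\to0$ in the Jacobi identity gives the remaining case.

(b) Differentiate \eqref{s2} and \eqref{s1} at $t=0$.

(c) The function $H_m$ does not depend on $q$, and its gradient in $L$ is
$L^{m-1}$. Substitute $H=H_m$ in \eqref{b2} and $H=H_{m+1}$ in \eqref{b1new}.
Since $\ip{RA}{L^{m+1}}=0$ by \eqref{e1}, both substitutions give
\[
\ip{F_q}{L^m}-2\ip{R(LA)}{L^m}=\ip{F_q}{L^m}+2\ip{R(L^m)}{LA}.
\]
By \eqref{e2} and the cyclicity of $\phi$, this equals
$\ip{F_q}{L^m}+\ip{A}{[R(L^m),L]}$, which is $V_m[F]$.

Finally, take $F=H_\ell$ and $H=H_m$. Then $F_q=H_q=0$, and $A,B,LA,LB$ are all
Hermitian. By \eqref{e1}, every term of \eqref{b2} and \eqref{b1new} vanishes.
\end{proof}

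\begin{remark}
Parts (a) and (c) imply that the $V_m$ commute on $\cF$. Lemma~\ref{l1} also
applies to $\Omega=\Herm\times\Herm$, so the quadratic bracket extends, with
polynomial coefficients, to matrices $X$ with repeated, zero or negative
eigenvalues. On this space the exchange $X\leftrightarrow L$ reverses the sign
of the bracket. Moreover $\frac12\{f,H_m\}=W_{L^m,0}f$, so the hierarchy is
induced by the complete flows $(X,L)\mapsto(e^{tL^m}Xe^{tL^m},L)$.
\end{remark}

\end{document}
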